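\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\af}{\mathrm{af}}
\newcommand{\gq}{\gamma_{\mathsf{Q}}}
\newcommand{\QJ}{\mathbf{Q}_{J}}
\newcommand{\DJp}{\Delta^{+}\setminus\Delta_{J}^{+}}
\newcommand{\si}{\frac{\infty}{2}}
\newcommand{\bBG}[1]{\mathbf{BG}^{\lhd}_{#1}}
\newcommand{\mcr}[1]{\lfloor #1 \rfloor}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
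\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[The minuscule quantum Chevalley formula by inclusion-exclusion]
{An inclusion-exclusion proof of the Chevalley formula in the
equivariant quantum $K$-group of minuscule flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 17B37; Secondary 14N15, 14M15, 06A07}
\keywords{quantum $K$-theory, Chevalley formula, minuscule weight,
semi-infinite LS path, inclusion-exclusion.}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the Chevalley formula of Kouno, Naito,
and Sagaki for an anti-dominant minuscule fundamental weight. We obtain all three
of its forms: for graded characters of level-zero Demazure submodules, for the
semi-infinite partial flag manifold, and for the equivariant quantum $K$-group.
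The graded characters in question count chains in one orbit of the affine Weyl
group, and the formula results from a single inclusion-exclusion on the first term
of a chain. The quantum terms are those involving the affine simple root, and
they arise directly in cancellation-free form.
\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Let $G$ be a simply-connected simple complex algebraic group with Lie algebra
$\Fg$, maximal torus $T$, weight lattice $P$, and Weyl group
$W=\langle s_i \mid i\in I\rangle$. Kato \cite{K2} identified the $T$-equivariant
quantum $K$-group of a partial flag manifold $G/P_J$ with an equivariant $K$-group
of the semi-infinite partial flag manifold $\QJ$. This turns quantum multiplication
by a line bundle into a question about graded characters of Demazure submodules
over a quantum affine algebra. Along these lines, Kouno, Naito, and Sagaki
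\cite{KoNS} obtained a cancellation-free Chevalley formula for minuscule $G/P_J$.
Our aim is to show that their formula follows from the path model for these
characters by an elementary argument.

Fix $k\in I$ such that $\vpi:=\vpi_k$ is minuscule, and put $J:=I\setminus\{k\}$.
We write $\mcr{w}$ for the shortest element of $wW_J$, and $W^J$ for the set of all
such elements. Let $\Delta^+$ be the set of positive roots, $\Delta_J^+$ its part
supported on $J$, and $\theta$ the highest root. Choose a reflection order $\lhd$
on $\Delta^+$ in which $\Delta_J^+$ precedes $\DJp$. For $x\in W^J$, let $\bBG{x}$
consist of the directed paths in the Bruhat graph that start at $x$ and have
$\lhd$-increasing labels in $\DJp$; the path of length $0$ is included.
Let $\ed(\bBG{x})$ be the set of their endpoints. Finally, put
\[
\gq:=\begin{cases}
\alpha_k & \text{in types $A$, $D$, $E$},\\
s_n\alpha_{n-1} & \text{in type $B_n$, where $k=n$},\\
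\theta & \text{in type $C_n$, where $k=1$}.
\end{cases}
\]
This list covers all minuscule weights. Type $C$ is not treated in \cite{KoNS},
but it needs only one more sentence here.

In $QK_T(G/P_J)=K_T(G/P_J)\otimes\BC[Q_k]$, let $\CO^y$ be the opposite Schubert
class of $y\in W^J$. As in \cite{KoNS}, the normalization is
$[\CO_{G/P_J}(-\vpi)]=\be^{\vpi}(1-\CO^{s_k})$. For $x\in W^J$, we set
\[
\chi(x):=1 \ \text{ if } x\ge\mcr{s_\theta} \text{ in the Bruhat order},
\qquad \chi(x):=0 \ \text{ otherwise}.
\]

\begin{ithm}[{cf.\ \cite[Theorem~1]{KoNS}}]\label{thm:1}
For every $x\in W^J$, we have in $QK_T(G/P_J)$
\[
\CO^x\star[\CO_{G/P_J}(-\vpi)]
=\be^{x\vpi}\sum_{y\in\ed(\bBG{x})}(-1)^{\ell(y)-\ell(x)}
\Bigl(\CO^y-\chi(x)\,Q_k\,\CO^{\mcr{ys_{\gq}}}\Bigr).
\]
No two terms on the right-hand side cancel.
\end{ithm}

To pass to $\QJ$, we use the same two results of Kato \cite{K1}, \cite[Sect.~2]{K2}
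that are used in \cite{KoNS}. The group $K'_{T\times\BC^*}(\QJ)$ is the free
$\BC[q^{\pm1}][P]$-module on the semi-infinite Schubert classes $[\CO_{\QJ(z)}]$,
where $z=yt_{m\alpha_k^\vee}$ with $y\in W^J$ and $m\ge0$. Its specialization at
$q=1$ is $K'_T(\QJ)$. The Demazure submodules $V_z^-(N\vpi)$ are recalled in
Section~\ref{subsec:sls}.
\begin{enumerate}
\item[(K1)] Let $\Phi$ be the $\BC[q^{\pm1}][P]$-linear map sending
$[\CO_{\QJ(z)}]$ to the sequence $(\gch V_z^-(N\vpi))_{N\ge0}$, where sequences
that agree for all large $N$ are identified. Then $\Phi$ is injective. The tensor
product with $\CO_{\QJ}(-\vpi)$ is the operator $\Xi$ characterized by
$\Phi(\Xi a)_N=\Phi(a)_{N-1}$ for large $N$.
\item[(K2)] The $\BC$-linear bijection $QK_T(G/P_J)\to K'_T(\QJ)$ given by
\[
\be^{\nu}Q_k^m\,\CO^y\longmapsto\be^{-\nu}[\CO_{\QJ(yt_{m\alpha_k^\vee})}]
\]
carries quantum multiplication by $[\CO_{G/P_J}(-\vpi)]$ to $\Xi|_{q=1}$.
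\end{enumerate}
The inversion $\be^\nu\mapsto\be^{-\nu}$ in (K2) makes explicit that the two sides
are normalized dually in \cite{KoNS}, whose conventions we keep. By (K2),
Theorem~\ref{thm:1} is the specialization at $q=1$ of the next theorem.

\begin{ithm}[{cf.\ \cite[Theorem~2]{KoNS}}]\label{thm:2}
For every $x\in W^J$, we have in $K'_{T\times\BC^*}(\QJ)$
\[
\Xi\,[\CO_{\QJ(x)}]
=\be^{-x\vpi}\sum_{y\in\ed(\bBG{x})}(-1)^{\ell(y)-\ell(x)}
\Bigl([\CO_{\QJ(y)}]-\chi(x)\,[\CO_{\QJ(\mcr{ys_{\gq}}t_{\alpha_k^\vee})}]\Bigr).
\]
No two terms on the right-hand side cancel.
\end{ithm}

By (K1), it is enough to compare the images of the two sides under $\Phi$.
Thus both theorems follow from the statement below, which is what we prove.

\begin{ithm}[{cf.\ \cite[Theorem~3]{KoNS}}]\label{thm:3}
For every $x\in W^J$ and $N\ge1$, we have
\begin{align*}
&\gch V_x^-((N-1)\vpi)\\
&\quad=\be^{-x\vpi}\sum_{y\in\ed(\bBG{x})}(-1)^{\ell(y)-\ell(x)}
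\Bigl(\gch V_y^-(N\vpi)
-\chi(x)\gch V^-_{\mcr{ys_{\gq}}t_{\alpha_k^\vee}}(N\vpi)\Bigr).
\end{align*}
If $\chi(x)=1$, then the map $y\mapsto\mcr{ys_{\gq}}$ is injective on
$\ed(\bBG{x})$.
\end{ithm}

Let us describe the earlier proofs. In \cite{KoNS}, Theorem~\ref{thm:3} is extracted
from the anti-dominant Chevalley formula of Naito, Orr, and Sagaki \cite{NOS}, a
signed sum over paths in the quantum Bruhat graph of $W$. Terms of that sum cancel
after projection to $W/W_J$. Most of \cite{KoNS} is devoted to locating these
cancellations, by means of a classification of quantum edges and recurrences from
Demazure operators, with a separate analysis in type $B$. Kouno, Lenart, Naito, and
Sagaki \cite{KLNS} later gave a simpler treatment of the quantum $K$-theory of
Grassmannians of types $A$ and $C$. They project the Chevalley formula of \cite{LNS}
for $G/B$ and cancel terms by a sign-reversing involution. The cominuscule formula
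of Buch, Chaput, Mihalcea, and Perrin \cite{BCMP1} preceded both papers, and it
gives the product in Theorem~\ref{thm:1} in types $A$, $D$, $E$ in the language of
shapes. Its proof uses the quantum-equals-classical theorem for projected
Gromov--Witten varieties, and does not concern Theorems~\ref{thm:2} and~\ref{thm:3}.

Our proof assumes no Chevalley formula, and it uses neither the quantum Bruhat graph
nor Demazure operators. We work from the start in the orbit $\Lambda$ of $\vpi$
under the affine Weyl group, ordered by subtraction of affine simple roots.
If $\lambda=x\vpi$, then $\gch V_x^-(N\vpi)$ counts the chains
$\lambda\preceq\mu_1\preceq\cdots\preceq\mu_N$ in $\Lambda$. Those with
$\mu_1=\lambda$ are counted by $\be^{\lambda}\gch V_x^-((N-1)\vpi)$. Every other chain
starts above a cover $\lambda-\alpha_i$ of $\lambda$, and inclusion-exclusion over
these covers gives the formula. The only representation-theoretic input is the path
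model of \cite{INS,NS}. It holds for all dominant weights, and \cite{NOS} is itself
built on it.

Several of the ingredients have a history. The finite part of $\Lambda$ is Proctor's
minuscule lattice \cite{Pr}. Affine versions of it appear as cylindric shapes in
\cite{Po}, through full heaps in \cite{G}, and as quantum shapes in
\cite{BCMP2,BCP}. Counting chains is the character form of standard monomial theory;
see \cite{Se} for minuscule $G/P_J$ and \cite{SS} for quasi-maps to a Grassmannian.
The recurrence \eqref{eq:rec} that we invert is the minuscule case of the dominant
Chevalley formula of \cite{KaNS}, whose standard monomial theory also underlies
\cite{NOS}. The inversion is the familiar computation of the M\"obius function of a
distributive lattice \cite[Sect.~3.9]{St}. Its non-quantum terms are indexed by the
rook strips of \cite{BCMP1}; see also \cite{LP}. Our contribution is the observation
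that this computation, done on $\Lambda$, proves the whole of Theorem~\ref{thm:3}.

The plan of the paper is the following. Section~\ref{sec:not} contains notation and
the path model. In Section~\ref{sec:main}, we prove the character identity in terms
of affine weights. In Section~\ref{sec:prf}, we translate it into
Theorem~\ref{thm:3}. Appendix~\ref{sec:ex} works out an example in type $B_3$.

\section{Path model for level-zero Demazure submodules.}\label{sec:not}

\subsection{Basic notation.}

Let $\Delta$ be the root system of $\Fg$, and $Q^\vee$ its coroot lattice. Put
$\Delta_J:=\Delta_J^+\cup(-\Delta_J^+)$ and $Q_J^\vee:=\sum_{j\in J}\BZ\alpha_j^\vee$.
Since $\vpi$ is minuscule, $\pair{\vpi}{\gamma^\vee}$ equals $1$ for $\gamma\in\DJp$
and $0$ for $\gamma\in\Delta_J$. Recall that
$W^J=\{w\in W\mid w\Delta_J^+\subset\Delta^+\}$, and that $y\mapsto y\vpi$ is a
bijection from $W^J$ onto $W\vpi$.

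The untwisted affine Lie algebra $\Fg_\af$ has null root $\delta$ and simple roots
$\alpha_i$, $i\in I_\af:=I\sqcup\{0\}$, where $\alpha_0=\delta-\theta$. Its Weyl group
is $W_\af=W\ltimes Q^\vee$. For $\lambda\in P\oplus\BZ\delta$ and $\xi\in Q^\vee$,
\begin{equation}\label{eq:lv0}
t_\xi\lambda=\lambda-\pair{\lambda}{\xi}\delta,\qquad
\pair{\lambda}{\alpha_0^\vee}=-\pair{\lambda}{\theta^\vee}.
\end{equation}
The $W_\af$-invariant form $(\cdot\,,\cdot)$ on $P\oplus\BZ\delta$ is positive
semidefinite with radical $\BZ\delta$. For an element $\beta=\sum_i c_i\alpha_i$ of
$Q_\af^+:=\sum_{i\in I_\af}\BZ_{\ge0}\alpha_i$, we put $\hgt\beta:=\sum_i c_i$ and
$\supp\beta:=\{i\mid c_i>0\}$.

\subsection{Bruhat graph and reflection orders.}

The Bruhat graph has vertex set $W$. It has an edge $w\edge{\gamma}ws_\gamma$, with
label $\gamma\in\Delta^+$, whenever $\ell(ws_\gamma)=\ell(w)+1$; in this case
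$w\gamma\in\Delta^+$. These edges generate the Bruhat order \cite[Chap.~2]{BB}.

A total order $\lhd$ on $\Delta^+$ is a reflection order if every root of the form
$a\alpha+b\beta$, with distinct $\alpha,\beta\in\Delta^+$ and real $a,b>0$, lies between
$\alpha$ and $\beta$. In \cite{KoNS} this is required only for $a=b=1$. The two
definitions agree, because each describes the orders coming from reduced words for
the longest element \cite{Dy,Pa}.

\subsection{Semi-infinite Lakshmibai-Seshadri paths.}\label{subsec:sls}

The results quoted in this subsection hold for any dominant weight $\nu\in P$, with
$J=\{i\in I\mid\pair{\nu}{\alpha_i^\vee}=0\}$. We will take $\nu=N\vpi$ with $N\ge1$.

Let $(W^J)_\af$ be the set of $z\in W_\af$ that send every positive root in
$\Delta_J+\BZ\delta$ to a positive root. Each coset $z(W_J\ltimes Q_J^\vee)$ contains
exactly one element $\Pi^J(z)$ of $(W^J)_\af$. Put
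$\ell^{\si}(wt_\xi):=\ell(w)+\sum_{\alpha\in\Delta^+}\pair{\alpha}{\xi}$.
The semi-infinite Bruhat graph has vertex set $(W^J)_\af$. It has an edge
$z\edge{\beta}s_\beta z$ for each positive real root $\beta$ such that
$s_\beta z\in(W^J)_\af$ and $\ell^{\si}(s_\beta z)=\ell^{\si}(z)+1$. These edges
generate the semi-infinite Bruhat order $\le_{\si}$. We need two basic properties
(\cite[Corollary~4.2.2 and Remark~4.1.3]{INS}; see also \cite[Sect.~2.3]{NS}).
\begin{enumerate}
\item[(S1)] If $z\edge{\beta}s_\beta z$ is an edge, then $\pair{z\nu}{\beta^\vee}>0$.
\item[(S2)] If $z\in(W^J)_\af$ and $i\in I_\af$ satisfy
$\pair{z\nu}{\alpha_i^\vee}>0$, then $s_iz\in(W^J)_\af$ and $z<_{\si}s_iz$.
\end{enumerate}

A semi-infinite LS path $\pi$ of shape $\nu$ consists of elements
$z_1>_{\si}\cdots>_{\si}z_r$ of $(W^J)_\af$ and rational numbers
$0=a_0<\cdots<a_r=1$, subject to the following condition. For each $1\le u<r$, there
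is a directed path from $z_{u+1}$ to $z_u$ all of whose edges $z\edge{\beta}s_\beta z$
satisfy $a_u\pair{z\nu}{\beta^\vee}\in\BZ$. We put
\[
\kappa(\pi):=z_r,\qquad \wt(\pi):=\sum_{u=1}^r(a_u-a_{u-1})\,z_u\nu .
\]

Let $V(\nu)$ be the level-zero extremal weight module over the quantum affine algebra
$U_{\mathsf v}(\Fg_\af)$, with extremal vectors $v_z$ of weight $z\nu$ for
$z\in W_\af$. The Demazure submodule $V_z^-(\nu)$ is $U^-_{\mathsf v}(\Fg_\af)v_z$.
Its character, written with $q:=\be^\delta$, is
$\gch V_z^-(\nu)\in\BZ[P](\!(q^{-1})\!)$.

\begin{thm}[{\cite[Theorem~3.2.1]{INS}, \cite[Theorem~4.2.1]{NS};
see \cite[Sect.~2.4]{KaNS}}]\label{thm:path}
For $z\in W_\af$, we have $\gch V_z^-(\nu)=\sum_\pi\be^{\wt(\pi)}$, where $\pi$ runs
over the semi-infinite LS paths of shape $\nu$ with $\kappa(\pi)\ge_{\si}\Pi^J(z)$.
\end{thm}

\section{Character identity of Chevalley type in terms of affine weights.}
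\label{sec:main}

\subsection{The orbit of $\vpi$.}

Put $\Lambda:=W_\af\vpi=W\vpi+\BZ\delta$. Every element of $\Lambda$ pairs with every
real coroot to $-1$, $0$, or $1$. For $\lambda,\mu\in\Lambda$, define
\[
\lambda\preceq\mu\iff\lambda-\mu\in Q_\af^+,\qquad\quad
A(\lambda):=\{i\in I_\af\mid\pair{\lambda}{\alpha_i^\vee}=1\}.
\]
For $S\subset I_\af$, put $\alpha_S:=\sum_{i\in S}\alpha_i$.

\begin{lem}\label{lem:orbit}
Let $\lambda,\mu\in\Lambda$.
\begin{enumerate}
\item The roots $\alpha_i$, $i\in A(\lambda)$, are mutually orthogonal. Hence, for
$S\subset A(\lambda)$, the product $s_S:=\prod_{i\in S}s_i$ is well defined, and
$\lambda-\alpha_S=s_S\lambda\in\Lambda$.
\item If $\lambda\prec\mu$, then $A(\lambda)\cap\supp(\lambda-\mu)\ne\emptyset$.
Hence $\mu$ is reached from $\lambda$ by $\hgt(\lambda-\mu)$ steps of the form
$\eta\mapsto s_i\eta=\eta-\alpha_i$ with $i\in A(\eta)\cap\supp(\lambda-\mu)$.
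\end{enumerate}
\end{lem}

\begin{proof}
(1) For distinct $i,j\in A(\lambda)$, we have
$1\ge\pair{s_i\lambda}{\alpha_j^\vee}=1-\pair{\alpha_i}{\alpha_j^\vee}\ge1$.

(2) Write $\beta:=\lambda-\mu=\sum_ic_i\alpha_i$. From
$(\lambda-\beta,\lambda-\beta)=(\lambda,\lambda)$ we get
\[
2\sum_{i\in I_\af}c_i\,(\lambda,\alpha_i)=(\beta,\beta)\ge0,
\]
and we must show that some summand is positive. This is clear if $(\beta,\beta)>0$.
Otherwise $\beta\in\BZ_{>0}\delta$, so every $c_i$ is positive. The summands then do
not all vanish, because $\lambda\notin\BZ\delta$; as their sum is zero, one of them is
positive. The last assertion follows by induction on $\hgt\beta$.
\end{proof}

\subsection{Graded characters as sums over chains.}

For $\lambda\in\Lambda$ and $N\ge1$, put
\[
F_N(\lambda):=\sum_{\substack{\mu_1,\dots,\mu_N\in\Lambda\\
\lambda\preceq\mu_1\preceq\cdots\preceq\mu_N}}\be^{\mu_1+\cdots+\mu_N},
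\qquad F_0(\lambda):=1 .
\]
The coefficient of $\delta$ weakly decreases along a chain, and only finitely many
elements of $\Lambda$ share a given coefficient. So these sums, and their
rearrangements below, make sense in $\BZ[P](\!(q^{-1})\!)$.

\begin{prop}\label{prop:chain}
For $z\in W_\af$ and $N\ge0$, we have $\gch V_z^-(N\vpi)=F_N(z\vpi)$.
\end{prop}

\begin{proof}
The module $V(0)$ is trivial, so assume that $N\ge1$. By \eqref{eq:lv0}, the
stabilizer of $\vpi$ in $W_\af$ is $W_J\ltimes Q_J^\vee$. Hence $v\mapsto v\vpi$ is a
bijection $(W^J)_\af\to\Lambda$, and it sends $\Pi^J(z)$ to $z\vpi$.

For an edge $v\edge{\beta}s_\beta v$ of the semi-infinite Bruhat graph, (S1) forces
\begin{equation}\label{eq:one}
\pair{v\vpi}{\beta^\vee}=1,
\end{equation}
so that $s_\beta v\vpi=v\vpi-\beta$. Therefore $v\le_{\si}v'$ implies
$v\vpi\preceq v'\vpi$. The converse follows from Lemma~\ref{lem:orbit}\,(2) and (S2).
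Thus our bijection is an isomorphism of ordered sets.

By \eqref{eq:one}, the integrality condition on a path $\pi$ of shape $N\vpi$ says
precisely that $Na_u\in\BZ$ for all $u$. List the weights
$z_r\vpi\prec\cdots\prec z_1\vpi$, repeating $z_u\vpi$ exactly $N(a_u-a_{u-1})$ times.
This gives a bijection from the paths of shape $N\vpi$ to the chains
$\mu_1\preceq\cdots\preceq\mu_N$ in $\Lambda$, under which $\kappa(\pi)\vpi=\mu_1$ and
$\wt(\pi)=\mu_1+\cdots+\mu_N$. Now apply Theorem~\ref{thm:path}.
\end{proof}

\subsection{Inclusion-exclusion.}

\begin{thm}\label{thm:main}
For $\lambda\in\Lambda$ and $N\ge1$, we have
\begin{equation}\label{eq:main}
F_{N-1}(\lambda)=\be^{-\lambda}\sum_{S\subset A(\lambda)}(-1)^{|S|}\,
F_N(\lambda-\alpha_S).
\end{equation}
\end{thm}

\begin{proof}
Sorting chains by their first term, we obtain
\begin{equation}\label{eq:rec}
F_N(\eta)=\sum_{\mu\succeq\eta}\be^{\mu}F_{N-1}(\mu)\qquad\text{for $\eta\in\Lambda$}.
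\end{equation}
By the definition of the order, $\mu\succeq\lambda-\alpha_S$ holds if and only if
$\mu\succeq\lambda$ and $S\subset\supp(\lambda-\mu)$. Hence
\[
\sum_{S\subset A(\lambda)}(-1)^{|S|}F_N(\lambda-\alpha_S)
=\sum_{\mu\succeq\lambda}\be^{\mu}F_{N-1}(\mu)
\sum_{S\subset A(\lambda)\cap\supp(\lambda-\mu)}(-1)^{|S|}.
\]
The inner sum is $1$ for $\mu=\lambda$. For $\mu\ne\lambda$ it runs over the subsets
of a nonempty set, by Lemma~\ref{lem:orbit}\,(2), and so it is $0$.
\end{proof}

\begin{rem*}
The weights $\lambda-\alpha_S$ are distinct. In view of
Proposition~\ref{prop:chain}, equation \eqref{eq:main} is therefore already a
cancellation-free Chevalley formula, uniform in the type. It remains only to express
its terms in the notation of Theorem~\ref{thm:3}.
\end{rem*}

\section{Proof of Theorem~\ref{thm:3}.}\label{sec:prf}

\subsection{Label-increasing directed paths.}

The first lemma goes back to Proctor \cite{Pr}; we include a proof.

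\begin{lem}\label{lem:edge}
Let $x,y\in W^J$.
\begin{enumerate}
\item We have $x\le y$ if and only if $x\vpi\preceq y\vpi$.
\item The edges of the Bruhat graph that leave $x$ and have label in $\DJp$ are exactly
the edges $x\edge{x^{-1}\alpha_i}s_ix$ for $i\in A(x\vpi)\cap I$. They end in $W^J$.
\end{enumerate}
\end{lem}

\begin{proof}
If $i\in A(x\vpi)\cap I$, then $x^{-1}\alpha_i\in\DJp$. Hence $\ell(s_ix)=\ell(x)+1$ and
$s_ix\Delta_J^+\subset s_i(\Delta^+\setminus\{\alpha_i\})\subset\Delta^+$. So the edges
listed in (2) exist and end in $W^J$. If $x\vpi\preceq y\vpi$, then
$0\notin\supp(x\vpi-y\vpi)$, and Lemma~\ref{lem:orbit}\,(2) gives a path of such edges
from $x$ to $y$. Thus
\begin{equation}\label{eq:ht}
x\vpi\preceq y\vpi\ \Longrightarrow\ x\le y\ \text{ and }\
\ell(y)-\ell(x)=\hgt(x\vpi-y\vpi).
\end{equation}
Conversely, any edge $w\edge{\gamma}ws_\gamma$ has
$w\vpi-ws_\gamma\vpi=\pair{\vpi}{\gamma^\vee}w\gamma\in Q_\af^+$, which completes (1).
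If moreover $w=x$ and $\gamma\in\DJp$, then \eqref{eq:ht} gives
$\hgt(x\gamma)=\ell(\mcr{xs_\gamma})-\ell(x)\le1$. So $x\gamma=\alpha_i$ for some
$i\in I$, and $\pair{x\vpi}{\alpha_i^\vee}=\pair{\vpi}{\gamma^\vee}=1$.
\end{proof}

\begin{lem}\label{lem:end}
For $x\in W^J$, the map $S\mapsto s_Sx$ is a bijection from the set of subsets of
$A(x\vpi)\cap I$ onto $\ed(\bBG{x})$. Also, $s_Sx\in W^J$ and $\ell(s_Sx)=\ell(x)+|S|$.
\end{lem}

\begin{proof}
The map is injective, since $s_Sx\vpi=x\vpi-\alpha_S$. Given $S$, multiply $x$ on the
left by the $s_i$, $i\in S$, in the $\lhd$-increasing order of the roots
$\gamma_i:=x^{-1}\alpha_i$. By Lemmas~\ref{lem:orbit}\,(1) and \ref{lem:edge}\,(2),
this produces a path $\mathbf p_S\in\bBG{x}$ with labels $\gamma_i$, $i\in S$, and
endpoint $s_Sx\in W^J$.

We show by induction on the length that every path in $\bBG{x}$ is of this form.
Put $y:=s_Sx$, and suppose that $\mathbf p_S$ is extended within $\bBG{x}$ by one edge.
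By Lemma~\ref{lem:edge}\,(2), the edge is $y\edge{\gamma}s_jy$, with
$j\in A(y\vpi)\cap I$ and $\gamma=y^{-1}\alpha_j$. For $i\in S$ we have
$y^{-1}\alpha_i=-\gamma_i$, so $j\notin S$.

Assume that $(\alpha_i,\alpha_j)\ne0$ for some $i\in S$. Then
$\alpha_i^\vee+\alpha_j^\vee$ is a positive coroot, and we can define $\beta\in\Delta$ by
\[
\beta^\vee=y^{-1}(\alpha_i^\vee+\alpha_j^\vee)=\gamma^\vee-\gamma_i^\vee .
\]
Since $\pair{\vpi}{\beta^\vee}=1-1=0$, we have $\beta\in\Delta_J$. Since $y\in W^J$ and
$y\beta\in\Delta^+$, in fact $\beta\in\Delta_J^+$. Now $\gamma$ is a positive linear
combination of $\beta$ and $\gamma_i$, so it lies between them. This contradicts the
inequalities $\beta\lhd\gamma_i\lhd\gamma$.

Therefore $s_S$ fixes $\alpha_j$. It follows that $j\in A(x\vpi)$ and
$\gamma=x^{-1}\alpha_j$, so the extended path is $\mathbf p_{S\cup\{j\}}$.
\end{proof}

\subsection{The affine simple root.}

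\begin{lem}\label{lem:zero}
For $y\in W^J$, we have $0\in A(y\vpi)$ if and only if $y\ge\mcr{s_\theta}$.
In this case $y\gq=-\theta$.
\end{lem}

\begin{proof}
We use that $s_\theta\vpi=\vpi-\theta$, and that $\pair{\alpha}{\theta^\vee}\ge0$ for all
$\alpha\in\Delta^+$. By \eqref{eq:lv0}, the condition $0\in A(y\vpi)$ means that
$\pair{y\vpi}{\theta^\vee}=-1$. By Lemma~\ref{lem:edge}\,(1), the condition
$y\ge\mcr{s_\theta}$ means that
$\vpi-\theta-y\vpi\in\sum_{i\in I}\BZ_{\ge0}\alpha_i$.
The first condition gives $\vpi-\theta-y\vpi=\vpi-s_\theta y\vpi$, and so implies the
second because $\vpi$ is dominant. The second gives
$\pair{y\vpi}{\theta^\vee}\le\pair{\vpi-\theta}{\theta^\vee}=-1$, and so implies the first.

Assume that these conditions hold, and put $\gamma:=-y^{-1}\theta$. This is a long root
with $\pair{\vpi}{\gamma^\vee}=1$. For $j\in J$ we have $y\alpha_j\in\Delta^+$, and hence
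\begin{equation}\label{eq:anti}
(\gamma,\alpha_j)=-(\theta,y\alpha_j)\le0 .
\end{equation}
These properties force $\gamma=\gq$, as follows.

In types $A$, $D$, $E$, we have $\gamma-\alpha_k\in\sum_{j\in J}\BZ_{\ge0}\alpha_j$.
Then \eqref{eq:anti} gives
$(\gamma-\alpha_k,\gamma-\alpha_k)=2(\gamma,\gamma-\alpha_k)\le0$, so $\gamma=\alpha_k$.

In type $B_n$, take the usual coordinates, in which $\alpha_j=\ve_j-\ve_{j+1}$ for $j<n$,
$\alpha_n=\ve_n$, and $\vpi=\frac12(\ve_1+\cdots+\ve_n)$. Then $\gamma=\ve_a+\ve_b$ for
some $a<b$. By \eqref{eq:anti} its coordinates weakly increase, so
$\gamma=\ve_{n-1}+\ve_n=s_n\alpha_{n-1}$.

In type $C_n$, where $\vpi=\ve_1$, the only long root with $\pair{\vpi}{\gamma^\vee}=1$
is $2\ve_1=\theta$.
\end{proof}

\subsection{Completion of the proof.}

Take $\lambda=x\vpi$ in \eqref{eq:main}, and read each term as a graded character by
Proposition~\ref{prop:chain}. The left-hand side is $\gch V_x^-((N-1)\vpi)$.

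By Lemma~\ref{lem:end}, the subsets $S\subset A(x\vpi)$ with $0\notin S$ correspond
bijectively to the elements $y=s_Sx$ of $\ed(\bBG{x})$. The summand of such an $S$ is
$(-1)^{\ell(y)-\ell(x)}\gch V_y^-(N\vpi)$. If $\chi(x)=0$, then there are no other
subsets by Lemma~\ref{lem:zero}, and we are done.

If $\chi(x)=1$, then $0\in A(x\vpi)$, and the remaining subsets are the $S\cup\{0\}$ with
$S$ as above. Since $y\ge x\ge\mcr{s_\theta}$, Lemma~\ref{lem:zero} gives
$y\gq=-\theta$. Therefore
\begin{equation}\label{eq:last}
\mcr{ys_{\gq}}t_{\alpha_k^\vee}\vpi=y(\vpi-\gq)-\delta
=y\vpi-\alpha_0=x\vpi-\alpha_{S\cup\{0\}} .
\end{equation}
So the summand of $S\cup\{0\}$ is
$-(-1)^{\ell(y)-\ell(x)}\gch V^-_{\mcr{ys_{\gq}}t_{\alpha_k^\vee}}(N\vpi)$, as required.
Finally, \eqref{eq:last} shows that $\mcr{ys_{\gq}}$ determines $y\vpi$, and hence $y$.
This establishes Theorem~\ref{thm:3}, and with it Theorems~\ref{thm:2} and~\ref{thm:1}.
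\qed

\appendix
\section{An example in type $B_3$.}\label{sec:ex}

Let $\Fg$ be of type $B_3$, so that $k=3$ and $\theta=\ve_1+\ve_2$. We record a weight
$\frac12(\pm\ve_1\pm\ve_2\pm\ve_3)$ by its three signs. For $i=1,2$, we have
$i\in A(\lambda)$ when the signs in positions $i,i+1$ are $+,-$. We have $3\in A(\lambda)$
when the last sign is $+$, and $0\in A(\lambda)$ when the first two signs are $-,-$.

For $x=s_2s_3$, we have $x\vpi=(+,-,+)$ and $A(x\vpi)=\{1,3\}$. There is no quantum
term, and
\[
\CO^x\star[\CO_{G/P_J}(-\vpi)]
=\be^{x\vpi}\bigl(\CO^x-\CO^{s_1x}-\CO^{s_3x}+\CO^{s_1s_3x}\bigr).
\]

For $x=s_2s_3s_1s_2s_3=\mcr{s_\theta}$, we have $x\vpi=(-,-,+)$ and $A(x\vpi)=\{0,3\}$.
The weights $x\vpi-\alpha_S$ for $S=\emptyset,\{3\},\{0\},\{0,3\}$ are
\[
(-,-,+),\qquad(-,-,-),\qquad(+,+,+)-\delta,\qquad(+,+,-)-\delta .
\]
Each $-\delta$ contributes a factor $Q_3$, and we obtain
\[
\CO^x\star[\CO_{G/P_J}(-\vpi)]
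=\be^{x\vpi}\bigl(\CO^x-\CO^{s_3x}-Q_3\,\CO^{e}+Q_3\,\CO^{s_3}\bigr).
\]

\end{document}
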